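\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{xpl}{\medskip\noindent{\bf Example.}\ }{\hfill$\diamondsuit$\medskip}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\jet}{jet}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\DD{\vec{\mathfrak D}}
\def\ddb{\partial\bar\partial}

\begin{document}

\title{An Elementary Bound for Calabi Energies of Toric Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of LeBrun's sharp lower bound for the $L^2$ norm
of the scalar curvature of an arbitrary K\"ahler metric on a compact toric
manifold. Earlier proofs depend on geodesics in the space of K\"ahler metrics
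or on the asymptotic expansion of the Bergman kernel. Here these are replaced
by Bessel's inequality on a small ball and a count of lattice points.
\end{abstract}

\maketitle

\section{Introduction}

Calabi \cite{cal1} proposed to select preferred metrics from a K\"ahler class
$\Omega$ on a compact complex manifold $(M,J)$ by making the energy
$$
{\mathcal C}(g)=\int_M s^2\,d\mu
$$
as small as possible, where $s$ is the Riemannian scalar curvature of $g$ and
$d\mu$ is its volume form. He found that the critical points, which he named
\emph{extremal} metrics, are those for which $\nabla^{1,0}s$ is holomorphic,
and he later showed \cite{cal2} that they are local minima. That they are
global minima proved much harder. Hwang \cite{hwang} bounded ${\mathcal C}(g)$
from below in terms of the Futaki invariant when $g$ is invariant under a
maximal compact group of automorphisms. The symmetry hypothesis was removed by
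Donaldson \cite{don05} for integral classes, and by Chen \cite{chen} in
general.

On a toric manifold, LeBrun \cite{leb} evaluated this bound in terms of the
moment polytope $P$ of $\Omega$. His formula is of particular use for surfaces,
where it governs the search for Bach-flat and conformally Einstein K\"ahler
metrics \cite{clw}. Give $P$ its Lebesgue measure $dx$, and give each facet
the measure $d\lambda$ for which a fundamental cell of the parallel integer
lattice has mass $1$. Write $|P|$ and $|\partial P|$ for the total masses, let
$\bar x$ be the barycenter of $P$, and set
\begin{equation}\label{data}
\DD=\frac{1}{|\partial P|}\int_{\partial P}(x-\bar x)\,d\lambda,
\qquad
\Pi_{jl}=\int_P(x_j-\bar x_j)(x_l-\bar x_l)\,dx .
\end{equation}
Thus $\DD$ is the displacement between the two barycenters, and $\Pi$ is the
moment-of-inertia matrix.

\begin{main}[LeBrun]\label{surf}
Let $\Omega$ be a K\"ahler class on a toric surface $(M,J)$, with moment
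polygon $P$. Every K\"ahler metric $g$ in $\Omega$, torus-invariant or not,
satisfies
$$
\frac{1}{32\pi^2}\int_M s^2\,d\mu\ \geq\
\frac{|\partial P|^2}{2}\Big(\frac{1}{|P|}+\DD\cdot\Pi^{-1}\DD\Big),
$$
and equality holds if and only if $g$ is extremal.
\end{main}

The purpose of this article is to prove this by elementary means, together with
its counterpart in all dimensions, Theorem \ref{all} of \S\ref{extremal}.

For invariant metrics, the inequality follows from an integration by parts and
Cauchy--Schwarz. The difficulty lies with the remaining metrics, and both
proofs in \cite{leb} treat these by quoting Chen's theorem. That theorem was
obtained from the partial regularity theory \cite{ct} of the homogeneous
Monge--Amp\`ere equation; it can now also be deduced from the convexity of the
K-energy along weak geodesics \cite{bb}. The shortest earlier route known to us
is Donaldson's \cite{don05}. Its essential input is the asymptotic expansion of
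the Bergman kernel, together with its derivatives
\cite{tian,ruan,zel,cat,lu,bbs}. The proofs of that expansion construct
sections concentrated near a given point, by solving the
$\bar\partial$-equation or by building a parametrix.

We follow Donaldson's outline, but without the expansion. Only an $L^1$ form of
it is needed, and this follows from an \emph{upper} bound for the $1$-jet of a
holomorphic section, which is just Bessel's inequality. A count of lattice
points shows that the bound is nearly attained on average, and this controls
both the Bergman density and the Fubini--Study volume form. No section has to
be constructed and no differential equation has to be solved. The Futaki
invariant, test configurations, and the algebraic structure of the automorphism
group are not needed either.

The jet argument of \S\ref{jets} is the part we believe to be new. It has
precedents: at leading order, and for values rather than jets, a local upper
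bound is played against a dimension count by Berndtsson \cite{bo} and Berman
\cite{ber1,ber2}, while Gaussian integrals in normal coordinates are the usual
source of the scalar curvature term \cite{tian,lu,charles}. The triangular
basis and monotonicity argument of \S\ref{flags}, and the way they are used in
\S\ref{bound}, are Donaldson's \cite{don05}, specialized to a case in which the
limit is smooth. The two lemmas of \S\ref{toric} are known (see \cite{don02}),
but we include short proofs. The inequality thus rests only on standard toric
and K\"ahler geometry. The equality case also uses Calabi's theorem on the
symmetries of extremal metrics.

\section{Toric Manifolds}\label{toric}

A \emph{toric manifold} will mean a compact connected complex $m$-manifold
$(M,J)$ of K\"ahler type, with an effective holomorphic action of
${\mathbf T}=\RR^m/\ZZ^m$ that has a fixed point.\footnote{A fixed point exists
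whenever $\chi(M)\neq0$, and so in particular on a simply connected surface.
The definitions used in \cite{leb} are therefore covered.} Such an $M$ is
equivariantly biholomorphic to a smooth toric variety \cite[Theorem 1]{ik}. Let
$\xi_1,\dots,\xi_m$ be the generators of period $1$, and put
$\Xi_j=\xi_j^{1,0}$. We use the following standard facts \cite{delz,ful,gui}.

\begin{itemize}
\item[(T1)] The action extends to $(\CC^\times)^m$ and has a free dense orbit,
whose complement is a union of smooth divisors $D_1,\dots,D_d$. The section
$\Theta=\Xi_1\wedge\dots\wedge\Xi_m$ of $K^{-1}$ has divisor $D=\sum D_r$.

\item[(T2)] Every K\"ahler class can be written as $\Omega=\sum c_r[D_r]$, and
contains invariant metrics. Each of these has a moment map $x:M\to\RR^m$, with
$\xi_j=J\nabla x_j$, whose image, after a translation, is
$$P=\{x: \nu_r\cdot x\geq -c_r,\ r=1,\dots,d\}.$$
The facet normals $\nu_r$ depend only on the toric manifold, and those at any
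vertex form a basis of $\ZZ^m$. The map $x$ pushes the volume measures of $M$
and $D$ forward to $dx$ and $d\lambda$.

\item[(T3)] If the $c_r$ are integers, then $\Omega=c_1(L)$ for a very ample
line bundle $L$. The space $H^0(M,L^k)$ has a basis $e_u$, indexed by
$u\in kP\cap\ZZ^m$, which in a trivialization over the dense orbit consists of
the monomials $z^u$. For any non-zero constants $a_u$, the form
$\frac{i}{2\pi k}\ddb\log\sum|a_ue_u|^2$ (computed in local holomorphic frames)
is an invariant K\"ahler form in $\Omega$. Its moment map onto $P$ is
$$x=\frac{\sum (u/k)\,|a_ue_u|^2}{\sum|a_ue_u|^2}.$$
\end{itemize}

The boundary measure $d\lambda$ arises in two ways, first from curvature and
then from counting. Our Laplacian is $\Delta=\operatorname{div}\nabla$.

\begin{lem}\label{parts}
If $g$ is an invariant metric in $\Omega$ and $\ell$ is an affine function on
$\RR^m$, then
$$\int_M s\,\ell(x)\,d\mu=4\pi\int_{\partial P}\ell\,d\lambda .$$
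In particular, $\int_M s\,d\mu=4\pi|\partial P|$ for every K\"ahler metric in
$\Omega$.
\end{lem}

\begin{proof}
The trace of the Poincar\'e--Lelong formula for $\Theta$ reads
$\Delta\log|\Theta|^2=4\pi\delta_D-s$, where $\delta_D$ is the volume measure
of $D$. Pair this with $f=\ell(x)$. Since $\log|\Theta|^2$ has integrable
gradient, we get
$$
\int_M sf\,d\mu=4\pi\int_{\partial P}\ell\,d\lambda
+\int_M\langle\nabla f,\nabla\log|\Theta|^2\rangle\,d\mu .
$$
The field $\nabla f$ is a constant linear combination of the $J\xi_j$, so its
flow preserves $\Theta$. As $|\Theta|^2$ is a constant multiple of
$d\mu(\Theta\wedge\bar\Theta)$, the last integrand equals
$\operatorname{div}\nabla f$, and so integrates to zero. The second assertion
follows because $\int_M s\,d\mu$ depends only on $\Omega$.
\end{proof}

\begin{lem}\label{count}
If the $c_r$ are integers and $f$ is smooth on $\RR^m$, then
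$$
\frac1{k^m}\sum_{u\in kP\cap\ZZ^m}f(u/k)
=\int_Pf\,dx+\frac1{2k}\int_{\partial P}f\,d\lambda+O(k^{-2}).
$$
\end{lem}

\begin{proof}
Near each of its points, $P$ agrees with its tangent cone at some vertex, and an
element of $\mathbf{GL}(m,\ZZ)\ltimes\ZZ^m$ carries that cone to
$[0,\infty)^m$. By a partition of unity, we may therefore replace $P$ with
$[0,\infty)^m$ and take $f$ to have compact support. Now apply the trapezoid
rule
$\frac1k\sum_{n\geq0}f(n/k)=\int_0^\infty f+\frac{1}{2k}f(0)+O(k^{-2})$
in each variable.
\end{proof}

Finally, consider the affine function
$$
s_P(x)=4\pi|\partial P|\Big(\frac1{|P|}+\DD\cdot\Pi^{-1}(x-\bar x)\Big).
$$
Testing against $1$ and the $x_j-\bar x_j$ shows that it is the unique affine
function with
\begin{equation}\label{riesz}
\int_Ps_P\,\ell\,dx=4\pi\int_{\partial P}\ell\,d\lambda
\qquad\text{for all affine }\ell .
\end{equation}
Since its constant term is orthogonal to the rest,
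\begin{equation}\label{value}
\int_Ps_P^2\,dx
=16\pi^2|\partial P|^2\Big(\frac1{|P|}+\DD\cdot\Pi^{-1}\DD\Big).
\end{equation}
Our task is thus to compare $\|s\|_{L^2(M)}$ with $\|s_P\|_{L^2(P)}$.

\section{Jets of Sections}\label{jets}

In this section and the next, the $c_r$ are integers, and $g$ is an arbitrary
K\"ahler metric with K\"ahler form $\omega\in c_1(L)$. Give $L$ a Hermitian
metric with Chern form $\omega$, and give $H^0(M,L^k)$ the norm
$\|\sigma\|^2=\int_M|\sigma|^2d\mu$. By Lemmas \ref{parts} and \ref{count},
this space has dimension
\begin{equation}\label{dim}
N=k^m\int_M\Big(1+\frac{s}{8\pi k}\Big)d\mu+O(k^{m-2}).
\end{equation}

Around any $p\in M$ there are holomorphic coordinates $z$, centered at $p$, and
a holomorphic frame $\mathbf e$ of $L$, such that
$$
|\mathbf e|^2=e^{-\pi\phi},\qquad \omega=\tfrac i2\ddb\phi,\qquad
\phi=|z|^2+q(z)+O(|z|^5),
$$
where $q$ is a real polynomial of bidegree $(2,2)$. These are Bochner's
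coordinates \cite{boch}. To obtain them, start from a finite atlas and
normalize $\omega(p)$ by an affine change. Remove the purely holomorphic and
anti-holomorphic terms of degree $\leq4$ from $\phi$ by changing the frame. The
terms of bidegree $(2,1)$ and $(3,1)$ have the form $\sum\bar z_jH_j(z)$, and
they and their conjugates are absorbed by $z\mapsto z+H(z)$. All the
coefficients involved are bounded independently of $p$. The charts therefore
contain a ball of fixed radius, on which the derivatives of $\phi$ up to order
five are uniformly bounded. Every error term below is consequently uniform in
$p$.

Write $\Delta_0=\sum\partial_j\partial_{\bar j}$, and let $dV$ be Lebesgue
measure on $\CC^m$. Since $d\mu=\det(\phi_{j\bar l})\,dV$ and
$s=-\Delta\log\det(\phi_{j\bar l})$, while $\Delta=4\Delta_0$ at $p$, we have
\begin{equation}\label{normal}
d\mu=\big(1+\Delta_0q+O(|z|^3)\big)dV,\qquad s(p)=-4\Delta_0^2q .
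\end{equation}
Now rescale by $w=\sqrt{\pi k}\,z$. A holomorphic section of $L^k$ can be
written as $\sigma=F\mathbf e^k$, with
$F=F_0+F_1w_1+\dots+F_mw_m+O(|w|^2)$, and we set
$$\jet_p\sigma=(F_0,F_1,\dots,F_m)\in\CC^{m+1}.$$

\begin{lem}\label{bessel}
There are constants $\varepsilon_k=o(1/k)$ such that, for all large $k$, all
$p\in M$ and all $\sigma\in H^0(M,L^k)$,
$$
|\jet_p\sigma|^2\leq B_k(p)\,\|\sigma\|^2,\qquad\text{where}\quad
B_k=k^m\Big(1+\frac s{8\pi k}+\varepsilon_k\Big).
$$
\end{lem}

\begin{proof}
Let $d\gamma=\pi^{-m}e^{-|w|^2}dV(w)$, and let $Q$ be the polynomial
$\Delta_0q-q$. On the ball $U=\{|w|\leq\log k\}$, Taylor expansion and
\eqref{normal} give
$$
k^me^{-\pi k\phi}\,d\mu=\big(1+O(k^{-3/2}\log^5k)\big)\,d\gamma_k,
\qquad d\gamma_k:=\Big(1+\frac{Q(w)}{\pi k}\Big)d\gamma .
$$
For large $k$, the measure $d\gamma_k$ is positive on $U$. It is also invariant
under $w\mapsto e^{i\theta}w$, so the homogeneous parts of $F$ are mutually
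orthogonal in $L^2(U,d\gamma_k)$. Discarding those of degree $\geq2$, we find
\begin{equation}\label{drop}
k^m\|\sigma\|^2\geq\big(1-o(1/k)\big)
\int_U\Big(|F_0|^2+\Big|\sum_{j=1}^mF_jw_j\Big|^2\Big)d\gamma_k .
\end{equation}
Extending the integral to $\CC^m$ changes it by $O(k^{-2})|\jet_p\sigma|^2$.

It remains to compute two Gaussian moments. Any polynomial $R$ satisfies
$\int R\,d\gamma=\sum_n(\Delta_0^nR)(0)/n!$. Hence
$$
\int Q\,d\gamma=\Delta_0^2q-\tfrac12\Delta_0^2q=-\frac{s(p)}8,
\qquad
\int Q_{l\bar j}\,d\gamma=\Delta_0q_{l\bar j}-\Delta_0q_{l\bar j}=0 .
$$
Two integrations by parts then give
$$
\int w_j\bar w_l\,Q\,d\gamma=\int(\delta_{jl}Q+Q_{l\bar j})\,d\gamma
=-\frac{s(p)}8\,\delta_{jl}.
$$
The right side of \eqref{drop} is therefore
$\big(1-\frac{s(p)}{8\pi k}+o(1/k)\big)|\jet_p\sigma|^2$, as required.
\end{proof}

Let $\sigma_1,\dots,\sigma_N$ be any orthonormal basis of $H^0(M,L^k)$, written
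locally as $\sigma_\alpha=F^\alpha\mathbf e^k$. The Bergman density, the
Fubini--Study form and its volume form are
$$
\rho_k=\sum|\sigma_\alpha|^2,\qquad
\omega_k=\frac i{2\pi k}\ddb\log\sum|F^\alpha|^2,\qquad
d\mu_k=\frac{\omega_k^m}{m!}.
$$
By (T3), $\omega_k$ is a K\"ahler form in $\Omega$. Comparing Lemma
\ref{bessel} with \eqref{dim} now yields all the asymptotic information we
need.

\begin{prop}\label{lone}
As $k\to\infty$,
$$
\int_M\Big|\frac{\rho_k}{k^m}-1-\frac s{8\pi k}\Big|\,d\mu=o(1/k)
\qquad\text{and}\qquad
\int_M|d\mu_k-d\mu|=o(1/k).
$$
\end{prop}

\begin{proof}
At a point $p$, form the $(m+1)\times(m+1)$ Hermitian matrix
$$G=\sum_\alpha(\jet_p\sigma_\alpha)(\jet_p\sigma_\alpha)^*,$$
so that $G_{00}=\rho_k(p)$. This is the product of the linear map $\jet_p$ with
its adjoint, so Lemma \ref{bessel} says that $0\leq G\leq B_kI$.

Near $p$ we have $\rho_k=e^{-|w|^2+O(|w|^4)}\sum|F^\alpha|^2$, and at $p$ we
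have $\Delta=4\pi k\sum\partial_{w_j}\partial_{\bar w_j}$. Moreover, the matrix
of $\omega_k$ relative to $\omega$ at $p$ is
$(G_{jl}-G_{j0}G_{0l}/G_{00})/G_{00}$, for $1\leq j,l\leq m$. Therefore
\begin{equation}\label{trdet}
\tr G=(m+1)\rho_k+\frac{\Delta\rho_k}{4\pi k},\qquad
\frac{d\mu_k}{d\mu}=\frac{\det G}{\rho_k^{m+1}}.
\end{equation}
By the first identity, $\delta:=\tr(I-G/B_k)\geq0$ is a smooth function on $M$.
Since $\int_M\rho_k\,d\mu=N$, equation \eqref{dim} gives
$$
\int_MB_k\,\delta\,d\mu=(m+1)\Big(\int_MB_k\,d\mu-N\Big)=o(k^{m-1}).
$$
Thus $\int_M\delta\,d\mu=o(1/k)$.

The diagonal entries of $I-G/B_k$ are non-negative, so
$0\leq1-\rho_k/B_k\leq\delta$. This proves the first estimate. For the second,
recall that $\prod(1-t_j)\geq1-\sum t_j$ when all $t_j\in[0,1]$. Applying this
to the eigenvalues of $I-G/B_k$, and using $\rho_k\leq B_k$ in \eqref{trdet},
we obtain
$$\frac{d\mu_k}{d\mu}\geq\det(G/B_k)\geq1-\delta .$$
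The two measures have the same total mass, so
$\int_M|d\mu_k-d\mu|\leq2\int_M\delta\,d\mu$.
\end{proof}

\begin{xpl}
To check the constants, take the round metric of area $1$ on $\CC\mathbb P_1$,
so that $s=8\pi$ and $P=[0,1]$. Here $\pi\phi=\log(1+\pi|z|^2)$, and there is an
orthonormal basis that begins with $\sqrt{k+1}$ and $\sqrt{k+1}\,w$ and whose
other members vanish to second order at $p$. Hence $G=(k+1)I$, in exact
agreement with $k(1+s/8\pi k)=k+1$. Also $|\partial P|=2$ and $\DD=0$, so
$s_P=8\pi=s$.
\end{xpl}

\section{Triangular Bases}\label{flags}

A metric without symmetry has no moment map, so we need a substitute for the
function $\ell(x)$ of Lemma \ref{parts}. Let $\ell(x)=v\cdot x+v_0$ be
\emph{generic}, in the sense that the entries of $v$ are linearly independent
over $\QQ$. We can then number the points $u_1,\dots,u_N$ of $kP\cap\ZZ^m$ so
that the values $\ell_\alpha=\ell(u_\alpha/k)$ satisfy
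$$\ell_1>\ell_2>\dots>\ell_N .$$
Applied to the monomials $e_\alpha=e_{u_\alpha}$ in this order, the
Gram--Schmidt process produces an orthonormal basis
$$
\sigma_\alpha=\sum_{\beta\leq\alpha}a_{\alpha\beta}\,e_\beta,\qquad
a_{\alpha\alpha}\neq0 .
$$
Our substitute is the weighted average
$$h_k=\frac1{\rho_k}\sum_\alpha\ell_\alpha|\sigma_\alpha|^2 .$$

\begin{prop}\label{mono}
For every $k\geq1$, we have
$\displaystyle\int_Mh_k\,d\mu_k\leq\int_P\ell\,dx$.
\end{prop}

\begin{proof}
For $t\in\RR$, set $\psi=\log\sum e^{t\ell_\alpha}|F^\alpha|^2$ in any local
frame. The K\"ahler form $\eta_t=\frac i{2\pi k}\ddb\psi$ and the function
$\dot\psi=\partial\psi/\partial t$ are globally defined, and at $t=0$ they equal
$\omega_k$ and $h_k$. Let $E(t)=\int_M\dot\psi\,\eta_t^m/m!$. Differentiating
and integrating by parts, we find
$$
E'(t)=\int_M\big(\ddot\psi-\psi^{j\bar l}\dot\psi_j\dot\psi_{\bar l}\big)
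\frac{\eta_t^m}{m!},
$$
where $(\psi^{j\bar l})$ is the inverse of $(\psi_{j\bar l})$. If we put
$t=\zeta+\bar\zeta$, then $\psi=\log\sum|e^{\zeta\ell_\alpha}F^\alpha|^2$ is
plurisubharmonic in $(\zeta,z)$, and the expression in parentheses is a Schur
complement in its complex Hessian. Hence $E'\geq0$.

To find the limit of $E$, pull back by the automorphism $\tau_t$ which acts on
the dense orbit by $z_j\mapsto e^{-tv_j/2k}z_j$. This does not change the
integral, and it multiplies the monomial $e_\beta$ by
$e^{t(v_0-\ell_\beta)/2}$. The common factor $e^{tv_0/2}$ has no effect. Thus
$\tau_t^*\eta_t$ and $\tau_t^*\dot\psi$ are given by the same formulas as
$\omega_k$ and $h_k$, with $\sigma_\alpha$ replaced by
$$\sum_{\beta\leq\alpha}a_{\alpha\beta}\,e^{t(\ell_\alpha-\ell_\beta)/2}e_\beta .$$
As $t\to+\infty$, these sections tend to the $a_{\alpha\alpha}e_\alpha$, which
have no common zero. By (T3), $\tau_t^*\eta_t$ therefore converges smoothly to
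an invariant K\"ahler form in $\Omega$, and $\tau_t^*\dot\psi$ converges to
$\ell(x)$, where $x$ is the moment map of that form. By (T2),
$$E(0)\leq\lim_{t\to+\infty}E(t)=\int_P\ell\,dx. \qedhere$$
\end{proof}

\section{The Lower Bound}\label{bound}

We now compute the sum $\sum\ell_\alpha$ in two ways, and compare the terms of
order $1/k$.

\begin{prop}\label{key}
Let $\Omega$ be any K\"ahler class on a toric manifold, let $g$ be any K\"ahler
metric in $\Omega$, and let $\ell$ be any affine function. Then
\begin{equation}\label{cs}
4\pi\int_{\partial P}\ell\,d\lambda\leq\|s\|_{L^2(M)}\,\|\ell\|_{L^2(P)} .
\end{equation}
\end{prop}

\begin{proof}
Suppose first that the $c_r$ are integers. Both sides are continuous in $\ell$,
so we may take $\ell$ to be generic. Since $|h_k|\leq\max_P|\ell|$ for all $k$,
Propositions \ref{lone} and \ref{mono} give
\begin{align*}
\frac1{k^m}\sum\ell_\alpha=\int_Mh_k\frac{\rho_k}{k^m}\,d\mu
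&=\int_Mh_k\,d\mu_k+\frac1{8\pi k}\int_Mh_ks\,d\mu+o(1/k)\\
&\leq\int_P\ell\,dx+\frac1{8\pi k}\int_Mh_ks\,d\mu+o(1/k).
\end{align*}
By Lemma \ref{count}, the left side is
$\int_P\ell\,dx+\frac1{2k}\int_{\partial P}\ell\,d\lambda+O(k^{-2})$. The
leading terms cancel, leaving
\begin{equation}\label{pair}
4\pi\int_{\partial P}\ell\,d\lambda\leq\int_Mh_ks\,d\mu+o(1).
\end{equation}
On the other hand, $h_k$ is an average of the $\ell_\alpha$, so
$h_k^2\rho_k\leq\sum\ell_\alpha^2|\sigma_\alpha|^2$. Proposition \ref{lone} and
Lemma \ref{count} therefore yield
$$
\int_Mh_k^2\,d\mu=\int_Mh_k^2\frac{\rho_k}{k^m}\,d\mu+o(1)
\leq\frac1{k^m}\sum\ell_\alpha^2+o(1)=\int_P\ell^2\,dx+o(1).
$$
Applying Cauchy--Schwarz to \eqref{pair} and letting $k\to\infty$, we obtain
\eqref{cs}.

Replacing $g$, $P$ and $\ell(x)$ with $\kappa g$, $\kappa P$ and
$\ell(x/\kappa)$ multiplies both sides of \eqref{cs} by $\kappa^{m-1}$. The
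inequality thus holds whenever the $c_r$ are rational. In general, choose closed
real $(1,1)$-forms $\theta_r$ representing the $[D_r]$. For rational $c'_r$
close to $c_r$, the form $\omega+\sum(c'_r-c_r)\theta_r$ is K\"ahler, and its
class has polytope $\{\nu_r\cdot x\geq-c'_r\}$. As $c'\to c$, these forms
converge smoothly to $\omega$, and the vertices of these polytopes converge to
those of $P$. So \eqref{cs} passes to the limit.
\end{proof}

Now take $\ell=s_P$. By \eqref{riesz}, the left side of \eqref{cs} becomes
$\|s_P\|_{L^2(P)}^2$, and so every K\"ahler metric in $\Omega$ satisfies
\begin{equation}\label{final}
\int_Ms^2\,d\mu\geq\int_Ps_P^2\,dx .
\end{equation}

\section{Extremal Metrics}\label{extremal}

If a metric achieves equality in \eqref{final}, it minimizes $\mathcal C$ in
its K\"ahler class. It is then a critical point, and so is extremal
\cite{cal1}.

For the converse we use two classical results. Calabi \cite{cal2} proved that
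an extremal metric on a compact complex manifold is invariant under a maximal
compact subgroup of the identity component $\Aut_0(M,J)$ of the automorphism
group. In a connected Lie group, every compact subgroup lies in a maximal one,
and the maximal ones are all conjugate \cite{iwa}. An extremal metric $g$ thus
becomes $\mathbf T$-invariant when pulled back by a suitable element of
$\Aut_0(M,J)$. This changes neither its class nor its energy, so we may assume
that $g$ is invariant.

Then $s$ is invariant, and so is a smooth function $f(x)$ of the moment map on
the dense orbit. There we have $J\nabla s=\sum(\partial_jf)\,\xi_j$, and hence
$i\nabla^{1,0}s=\sum(\partial_jf)\,\Xi_j$. Since $\nabla^{1,0}s$ is holomorphic
and the $\Xi_j$ form a holomorphic frame, the real functions $\partial_jf$ are
holomorphic, and hence constant. So $f$ is affine. By Lemma \ref{parts} and
(T2), $f$ has the property \eqref{riesz} that characterizes $s_P$. Thus
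$s=s_P(x)$, and equality holds in \eqref{final}.

In view of \eqref{value}, we have proved the general form of LeBrun's theorem:

\begin{main}[LeBrun]\label{all}
Let $\Omega$ be a K\"ahler class on a toric manifold of any complex dimension
$m$, let $P\subset\RR^m$ be its moment polytope, and define $\DD$ and $\Pi$ by
\eqref{data}. Every K\"ahler metric $g$ in $\Omega$ satisfies
$$
\frac1{16\pi^2}\int_Ms^2\,d\mu\ \geq\
|\partial P|^2\Big(\frac1{|P|}+\DD\cdot\Pi^{-1}\DD\Big),
$$
and equality holds if and only if $g$ is extremal.
\end{main}

Theorem \ref{surf} is the case $m=2$, divided by $2$.

\end{document}
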